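# A short proof of the principal symbol sequence for Lagrangian distributions on asymptotically Euclidean manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coriasco, Doll and Schulz introduced Lagrangian distributions whose singularities reach the corner of the compactified scattering cotangent bundle, and established their principal symbol sequence. We give a short self-contained proof, for all orders and all clean phase functions. It uses no classification of phase functions. One application of stationary phase treats both boundary faces and the corner, and reduces the sequence to Taylor's theorem.

## 1. Introduction

Let $X$ be a compact $d$-dimensional manifold with boundary, and let $W={}^{sc}\overline T^*X$. To an sc-Lagrangian $\Lambda\subset\partial W$, Coriasco, Doll and Schulz [CDS] attach spaces $I^{m_e,m_\psi}(X,\Lambda)$. The definitions are recalled below. Their main theorem is the following.

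**Theorem.** *For every sc-Lagrangian $\Lambda$ and all $m_e,m_\psi\in\mathbb R$, the principal symbol is a well-defined linear map $j$, and*
$$0\to I^{m_e-1,m_\psi-1}(X,\Lambda)\to I^{m_e,m_\psi}(X,\Lambda)\xrightarrow{\ j\ }C^\infty(\Lambda,M_\Lambda\otimes\Omega^{1/2})\to0$$
*is exact. Here $M_\Lambda$ is the Maslov bundle and $\Omega^{1/2}$ is the half-density bundle.*

We abbreviate the two spaces to $I^{m-1}$ and $I^m$.

**Previous results.** The boundary of $W$ has two faces, fibre infinity and base infinity. When $\Lambda$ lies in the interior of the first, the theorem is due to Hörmander [H1]. In the interior of the second it is due to Melrose and Zworski [MZ]; see also [HV, Proposition 3.1]. Hassell and Wunsch [HW, §7] study a related class that reaches the corner.

The only proof of the general theorem that I know is that of [CDS]. It imports a parametrization theorem from [CS] and develops an equivalence theorem for phase functions on manifolds with corners. It then follows phases, amplitudes and symbols through three operations: equivalence, reduction of fibre variables, and elimination of excess. For exactness it refers to the classical argument.

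**What is new.** The contribution is the proof, which rests on two devices.

1. We take the Fourier transform only along $\partial X$, keeping the boundary defining function as a parameter. In logarithmic coordinates this gives an ordinary stationary phase integral, even at the corner. Its small parameter is the product $h$ of the two defining functions.
2. We construct one global function $G$ whose differential is the tautological form along $\Lambda$. It supplies the local parametrizations and normalizes all phase functions at once.

The sequence then becomes, locally,
$$0\to hC^\infty(Z)\to C^\infty(Z)\to C^\infty(\partial Z)\to0.$$
We never construct a diffeomorphism between two phase functions, and we use no result of [CDS] or [CS]. The inputs are the inverse function theorem, Fourier inversion and stationary phase.

Reading the symbol from a Fourier transform in well-chosen coordinates, and freezing the excess variables, are Hörmander's ideas in the classical case [H2, §25.1]. The b-notation is Melrose's [M].

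## 2. Setting

### Notation

Every space below has at most two kinds of boundary face, labelled $\bullet=e,\psi$, with defining functions $\rho_e,\rho_\psi$. On $W$ these are $\rho_X$ and a fixed defining function of fibre infinity. On a product $X\times Y$ they are $\rho_X$ and $\rho_Y$. On each space put
$$h=\rho_e\rho_\psi,\qquad w=\rho_e^{m_e}\rho_\psi^{m_\psi}h^{d/4}.$$
In local computations we rescale $h$ by positive smooth factors when convenient. We write $\equiv$ for equality modulo $\dot C^\infty$, the smooth sections vanishing to infinite order at the boundary.

*Logarithmic coordinates* are obtained by replacing each defining function in a coordinate system by its logarithm. Their coordinate vector fields frame the b-tangent bundle ${}^bT$. Unless stated otherwise, vectors, differentials, forms and densities refer to this bundle. "Smooth" always means smooth up to the boundary in the original coordinates. Along the face $\rho_\bullet=0$, the vector $N_\bullet=\rho_\bullet\partial_{\rho_\bullet}$ is independent of coordinates.

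An *sc-map* is a smooth map that pulls each $\rho_\bullet$ back to a positive smooth multiple of $\rho_\bullet$. If its b-differential is invertible, it is a local diffeomorphism. Indeed, its ordinary Jacobian and its b-Jacobian are block triangular with the same tangential block.

We use two elementary facts repeatedly.

**(B)** Smooth functions on the faces that agree at the corner have a smooth extension, locally $f(\rho_e,0)+f(0,\rho_\psi)-f(0,0)$. A smooth function vanishing on the boundary lies in $hC^\infty$.

**(E)** If $F\in h^{-1}C^\infty$, then $h\,dF=d(hF)-hF\,dh/h$ is smooth. Its value on a face depends only on $hF$ on that face, and we have Euler's identity
$$hN_\bullet F=-hF\quad\text{on }\rho_\bullet=0 .$$
In particular, if $h\,dF$ vanishes on the boundary, then $F$ is smooth.

### The definitions of [CDS]

**Lagrangians.** Let $\alpha$ be the tautological form on $T^*X^\circ$, and let $\omega=d\alpha$. The open faces of $W$ carry the contact forms $\rho_\bullet^2\partial_{\rho_\bullet}\lrcorner\,\omega$.

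An *sc-Lagrangian* is a union $\Lambda=\Lambda^e\cup\Lambda^\psi$. Each $\Lambda^\bullet$ is a compact, possibly empty, $(d-1)$-dimensional submanifold of the closed face, Legendrian in the open face. Both meet the corner transversally, in their common boundary. Smooth functions on $\Lambda$ are restrictions of smooth functions on $W$.

**Phase functions.** Let $Y$ be a manifold with boundary, of dimension $s\ge0$, and let $(x,\theta)$ be logarithmic coordinates on $X\times Y$. A *phase function* is a real $\varphi\in h^{-1}C^\infty$, defined on an open set, with $h\,d\varphi\neq0$ where $\rho_Y=0$. Put
$$C_\varphi=\{h\partial_\theta\varphi=0\},\qquad \partial C_\varphi=C_\varphi\cap\{h=0\}.$$

The phase is *clean with excess $k$* if, near $\partial C_\varphi$, the set $C_\varphi$ is a $(d+k)$-dimensional submanifold, transversal to the boundary strata, whose ordinary tangent space is the kernel of the ordinary differential of $h\partial_\theta\varphi$. By transversality, omitting the normal derivatives does not lower the rank of that differential. Hence
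$$\operatorname{rank}\,h\,\partial_{(x,\theta)}\partial_\theta\varphi=s-k\quad\text{on }\partial C_\varphi. \tag{1}$$
The phase is *nondegenerate* if $k=0$. By the implicit function theorem, this is equivalent to the rank in (1) being $s$.

Near $C_\varphi$, the map $\lambda(x,\theta)=(x,d_x\varphi)$ is an sc-map into $W$. Indeed, viewing the fibres of $W$ as hemispheres, it is given by the direction of the nonzero vector $(\rho_Y,h\partial_x\varphi)$. We say that $\varphi$ *parametrizes* $\Lambda$ if $\lambda(\partial C_\varphi)$ is an open subset of $\Lambda$.

In [CDS] the intersections with the boundary strata are called "clean". For $C_\varphi$ this is explained there as transversality. For $\Lambda$, transversality is forced by the existence of parametrizations, because $\lambda$ is an sc-map.

**Distributions.** The space $I^m$ consists of the finite sums, plus elements of $\dot C^\infty$, of integrals
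$$I(\varphi,a)=\int e^{i\varphi}a\,d\theta\ |dx|^{1/2},\qquad a\in w^{-1}h^{-(s-k)/2}C_c^\infty, \tag{2}$$
where $\varphi$ is clean and parametrizes $\Lambda$. This is the order convention of [CDS, §5.2]: scattering half-densities on $X$ and scattering densities on $Y$ are $\rho_X^{-d/2}$ and $\rho_Y^{-s}$ times their b-versions. Passing to $I^{m-1}$ multiplies the amplitudes by $h$.

The integral is the limit obtained by inserting cutoffs $\chi(\varepsilon/\rho_Y)$ and letting $\varepsilon\to0$. Where $h\,d\varphi\ne0$, each integration by parts gains a factor $h$, so the limit exists as a distribution. Integration by parts in $\theta$ alone shows that $I(\varphi,a)\equiv0$ if $\operatorname{supp}a$ misses $\partial C_\varphi$.

## 3. Charts and the function $G$

A *chart* centred at $o\in X$ consists of coordinates vanishing at $o$ and a real quadratic form $q(y)$.

- If $o\in\partial X$, the coordinates are $\rho=\rho_X$ and $y\in\mathbb R^n$, with $n=d-1$. We put $x=(x_0,y)$, where $x_0=\log\rho$.
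- If $o$ is interior, they are $x=y\in\mathbb R^n$, with $n=d$. We put $\rho=1$ and omit $x_0,\xi_0,\tau$ and the factor $[0,\infty)$ below.

Define fibre coordinates by
$$\alpha=d(q/\rho)+\xi_0\,dx_0+\eta\cdot dy,\qquad \xi=(\xi_0,\eta)=(\tau,\mu)/\rho .$$
The fibres of $W$ are the radial compactifications of $\mathbb R^d_{\tau,\mu}$. Thus $h\xi$ is smooth, and nonzero at fibre infinity. The forms $\delta x_l=dx_l$ and $\delta\xi_l=h\,d\xi_l$ frame ${}^bT^*W$. In these components, by (E),
$$h\omega=\sum\delta\xi_l\wedge\delta x_l,\qquad N_\psi=(0,-h\xi),\qquad N_e=\big((1,0,\dots,0),-h\xi\big).$$

For $p\in\Lambda^\bullet$, let $\ell_p\subset{}^bT_pW$ be the $d$-dimensional space spanned by $N_\bullet$ and lifts of ${}^bT_p\Lambda^\bullet$. At a corner point both faces give the same space, spanned by $N_e$, $N_\psi$ and lifts of $T_p(\Lambda^e\cap\Lambda^\psi)$.

The space $\ell_p$ is Lagrangian for $h\omega$. Near an open face we have $\omega=d(\gamma/\rho_\bullet)$, where $\gamma$ is a contact form vanishing on $\Lambda^\bullet$. Explicitly, $\gamma=d\tau+\mu\cdot dy$ with $\rho_e=\rho$, and $\gamma=\xi\cdot dx/|\xi|$ with $\rho_\psi=1/|\xi|$. At the corner the claim follows by continuity.

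In particular, at corner points of $\Lambda$,
$$h\xi_0=h\omega(N_e,N_\psi)=0. \tag{3}$$
Call a point at fibre infinity a *pole* if $h\eta=0$ there. By (3), we may always shrink the chart so that $\Lambda$ contains no pole over it. Away from the poles, $W$ has product coordinates
$$z=(\rho,\mu)\in Z=[0,\infty)\times\overline{\mathbb R^n},\qquad v=(y,\tau/\langle\mu\rangle).$$
The projection $\Pi(z,v)=z$ is an sc-map with differential $(\delta x,\delta\xi)\mapsto(\delta x_0,\delta\eta)$.

Put $P=y\cdot\eta+q/\rho$. Then
$$\alpha-dP=\xi_0\,dx_0-y\cdot d\eta, \tag{4}$$
and this form annihilates the fibres of $\Pi$.

Call the chart *good at $p\in\Lambda$* if $d\Pi$ is injective on $\ell_p$. Equivalently, $\delta\eta$ is injective on $\ell'_p=\ell_p\cap\{\delta x_0=0\}$.

**Lemma 1.** *Let $p\in\Lambda$ lie over $o$. There is a chart centred at $o$ that is good at every point of*
$$\Sigma=\{p'\in\Lambda\text{ over }o:\ \Pi(p')=\Pi(p)\}.$$
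*The set $\Sigma$ is finite, and equals $\{p\}$ if $p$ is at fibre infinity.*

*Proof.* Start with any chart with $q=0$. At fibre infinity, $\Sigma=\{p\}$ by (3). Otherwise $\Sigma$ is the intersection of $\Lambda$ with a line in the $\tau$-direction. It is compact because the line ends at the poles, and discrete because $\gamma(\partial_\tau)=1$.

Fix a point of $\Sigma$. If $o\in\partial X$, then $N_e\in\ell$, so $\dim\ell'=n$ and $\delta\xi_0=-h\eta\cdot\delta y$ on $\ell'$. In all cases, therefore, $(\delta y,\delta\eta)$ identifies $\ell'$ with a Lagrangian subspace $\{(Au,Bu):u\in\mathbb R^n\}$ of $\mathbb R^{2n}$. Since $A^TB$ is symmetric,
$$(B-iA)^*(B-iA)=A^TA+B^TB>0 .$$
So the polynomial $\det(B-tA)$ is not zero, and $\delta\eta-t\,\delta y$ is injective on $\ell'$ for all but finitely many real $t$.

If $p$ is finite, take $q=t|y|^2/2$. Over $o$ this preserves $\tau$ and $\mu$, and replaces $\delta\eta$ by $\delta\eta-t(h/\rho)\,\delta y$.

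If $p$ is at fibre infinity, we may assume $h\eta_1\neq0$ at $p$. Replace $y_1$ by $y_1+t|y|^2/2$. At $p$ this replaces $\delta\eta$ by $\delta\eta-t(h\eta_1)\,\delta y$.

In either case all but finitely many $t$ work. ∎

Suppose the chart is good at $p$. Then $\Pi$ maps each $\Lambda^\bullet$ near $p$ diffeomorphically onto an open part of the corresponding face of $Z$. By (B), the inverses extend to a smooth section $\kappa:Z'\to W$ of $\Pi$, over a small coordinate neighbourhood $Z'$ of $\Pi(p)$. Write $\partial Z'=Z'\cap\partial Z$. We call the open subset $\Gamma=\kappa(\partial Z')$ of $\Lambda$ a *patch*.

Along a patch, $\ell=d\kappa({}^bTZ)$. So $\ell$ is a smooth vector bundle on $\Lambda$, and $\Omega^{1/2}$ is its half-density bundle. Multiplication by $h^{1/2}$ identifies it with the bundle used in [CDS], the ordinary half-densities of a $d$-manifold with boundary $\Lambda$, restricted to $\Lambda$.

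**Lemma 2.** *There is a real $G\in h^{-1}C^\infty(W)$ such that the covector $h(dG-\alpha)$ is zero at every point of $\Lambda$. On a patch, the function $S=\kappa^*(G-P)$ satisfies*
$$h\,dS=h\,\kappa^*(\xi_0\,dx_0-y\cdot d\eta)\quad\text{on }\partial Z'. \tag{5}$$
*Replacing $\kappa$ by another section with the same boundary values changes $S$ by an element of $hC^\infty$.*

*Proof.* On a patch, write $\kappa^*(\alpha-dP)=\sum\beta_l\,dz_l$ in logarithmic coordinates, with $\beta_l\in h^{-1}C^\infty$. Let $\beta_\bullet$ be the coefficient of $d\log\rho_\bullet$. Since $\ell$ is Lagrangian, $h\partial_i\beta_l=h\partial_l\beta_i$ on the boundary. By (E),
$$h\partial_l\beta_\bullet=-h\beta_l\quad\text{on }\rho_\bullet=0 .$$
At the corner, a second use of (E) gives $h\beta_e=h\beta_\psi$. By (B), there is a real $S_0\in h^{-1}C^\infty$ with $hS_0=-h\beta_\bullet$ on each face. The display then gives $h\,dS_0=h\sum\beta_l\,dz_l$ on the boundary. Since (4) annihilates the fibres of $\Pi$, the function $P+\Pi^*S_0$ has the required property along the patch.

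Glue such local solutions $G_l$ by setting $G=\sum\chi_lG_l$, where $\sum\chi_l=1$ near $\Lambda$. On $\Lambda$ we get $h(dG-\alpha)=\sum hG_l\,d\chi_l$. This vanishes because, by (E), $hG_l=-h\alpha(N_\bullet)$ on $\Lambda^\bullet$ independently of $l$. Equation (5) now follows from (4).

Finally put $g=h(G-P)$, with $h$ pulled back from $Z$. By (4), $\partial_vg=0$ on $\Lambda$. If $v_0(z)$ and $v_1(z)$ are the two sections, then near the boundary
$$g(z,v_1)-g(z,v_0)=(v_1-v_0)\cdot\int_0^1\partial_vg\big(z,v_0+t(v_1-v_0)\big)\,dt .$$
Both factors vanish on the boundary, so the product lies in $h^2C^\infty$. ∎

Fix $G$ from now on. Each patch is parametrized by the nondegenerate phase function
$$\varphi_\Gamma(\rho,y,\mu)=P+S,\qquad Y=\overline{\mathbb R^n_\mu}.$$
Indeed, $h\partial_y\varphi_\Gamma\neq0$ at $|\mu|=\infty$. In the b-frame $h^{-1}\partial_\eta$ of $Y$, the critical equations are $y+\partial_\eta S=0$. They are independent and define a graph over $Z'$. On this graph $\Pi\lambda=z$ and $\xi_0\circ\lambda=\partial_{x_0}S$, the derivative being taken at fixed $\eta$. By (5), $\lambda$ agrees with $\kappa$ on the boundary.

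## 4. The symbol of an oscillatory integral

A clean phase is locally a family of nondegenerate ones.

**Lemma 3.** *Let $\varphi$ be clean with excess $k$, and let $c\in\partial C_\varphi$. Near $c$ we can split $\theta=(\theta',t)$, with $t\in\mathbb R^k$ not including $\log\rho_Y$, so that each $\varphi_t=\varphi(\cdot,\cdot,t)$ is a nondegenerate phase function. Its critical set is the corresponding slice of $C_\varphi$.*

*Proof.* Consider the matrix (1) at $c$, with rows indexed by $\theta$. If $\rho_Y(c)=0$, the row of $\log\rho_Y$ is $-h\,d\varphi\ne0$, by (E). Choose a basis of $s-k$ rows, including that row if it is present, and call the corresponding variables $\theta'$.

The equations $h\partial_{\theta'}\varphi=0$ define a $(d+k)$-manifold containing $C_\varphi$, so the two coincide near $c$. Each $t$-row is a combination of the $\theta'$-rows. By symmetry of the Hessian, each $t$-column is a combination of the $\theta'$-columns. So the $\theta'$-rows stay independent when the $t$-columns are deleted, which is nondegeneracy. Finally, $h\partial_x\varphi\ne0$ near $c$ if $\rho_Y(c)=0$, so $\varphi_t$ is a phase function. ∎

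**Lemma 4.** *Let $\varphi$ be nondegenerate with $\lambda(\partial C_\varphi)\subset\Lambda$. Let $c\in\partial C_\varphi$, and take a chart that is good at $p=\lambda(c)$. Then $\Pi\lambda:C_\varphi\to Z$ is a local diffeomorphism at $c$. If $H$ is the Hessian of $\varphi-q/\rho$ in $(y,\theta)$, then $hH$ is invertible at $c$, and there*
$$\operatorname{sgn}hH=\operatorname{sgn}h\varphi_{\theta\theta}+\operatorname{sgn}\big(\delta y\cdot\delta\eta|_{\ell'_p}\big). \tag{6}$$

*Proof.* The differential $d\lambda$ maps ${}^bT_cC_\varphi$ into $\ell_p$. A vector in its kernel satisfies $\delta x=0$, $h\varphi_{x\theta}\delta\theta=0$ and $h\varphi_{\theta\theta}\delta\theta=0$, so it vanishes by (1). Thus $d\lambda$ is an isomorphism onto $\ell_p$, and the first claim follows.

Let $Q=hH(c)$, a quadratic form in $(\delta y,\delta\theta)$, and let $V=\{\delta y=0\}$. Its $Q$-orthogonal space is $V^\perp={}^bT_cC_\varphi\cap\{\delta x_0=0\}$, which $d\lambda$ identifies with $\ell'_p$. The matrix $Q$ sends a vector of $V^\perp$ to $(\delta\eta,0)$. Hence $Q$ is invertible, since the chart is good, and $Q|_{V^\perp}=\delta y\cdot\delta\eta$.

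So (6) is the standard identity $\operatorname{sgn}Q=\operatorname{sgn}Q|_V+\operatorname{sgn}Q|_{V^\perp}$. To see it, put $V_0=V\cap V^\perp$ and write $V=V_0\oplus V_1$ and $V^\perp=V_0\oplus V_2$. The spaces $V_1,V_2$ are nondegenerate and orthogonal. The space $(V_1\oplus V_2)^\perp$ has dimension $2\dim V_0$ and contains the isotropic space $V_0$, so its signature is zero. ∎

In particular $\lambda$ identifies $\partial C_\varphi$ locally with $\Lambda$. As in [CDS, §6.4], the *Maslov bundle* has a local frame $\mathbf m_\varphi$ for each nondegenerate parametrization, with
$$\mathbf m_\varphi=\exp\!\Big(\tfrac{i\pi}4\big(\operatorname{sgn}h\varphi_{\theta\theta}-\operatorname{sgn}h\tilde\varphi_{\tilde\theta\tilde\theta}\big)\Big)\,\mathbf m_{\tilde\varphi}.$$
By (6) these factors are locally constant, and on a patch the frame
$$\mathbf m_\Gamma=e^{-\frac{i\pi}4\operatorname{sgn}hH}\,\mathbf m_\varphi$$
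does not depend on $\varphi$.

For nondegenerate $\varphi$, let $d_\varphi=\delta(\partial_\theta\varphi)\,|dx\,d\theta|$ be the Leray density on $C_\varphi$. It is $h^s$ times a smooth positive density. The product $a\sqrt{d_\varphi}$ is independent of coordinates: a change with absolute Jacobians $J_x,J_\theta$ multiplies $a$ by $J_x^{1/2}J_\theta$ and $d_\varphi$ by $J_x^{-1}J_\theta^{-2}$.

On $C_\varphi$ we have $d\varphi=\lambda^*\alpha$. By Lemma 2 and (E), the function $\varphi-\lambda^*G$ is therefore **smooth on $C_\varphi$**, up to the corner. On a domain where $\lambda|_{\partial C_\varphi}$ is injective, we can thus define a smooth section of $M_\Lambda\otimes\Omega^{1/2}$ by
$$\sigma(\varphi,a)=(2\pi)^{s/2}\,\mathbf m_\varphi\otimes\lambda_*\Big[(\lambda^*w)\,e^{i(\varphi-\lambda^*G)}\,a\sqrt{d_\varphi}\,\Big]_{\partial C_\varphi}. \tag{7}$$

Call an integral (2) a *piece* if the domain of $\varphi$ is so small that Lemma 3 applies, $\lambda$ is smooth, and $\lambda$ is injective on each $\partial C_{\varphi_t}$. Such domains cover $\partial C_\varphi$, because $(\Pi\lambda,t)$ are local coordinates on $C_\varphi$ by Lemma 4. For a piece put
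$$\sigma(\varphi,a)=\int\sigma(\varphi_t,a_t)\,dt,\qquad a_t=a(\cdot,\cdot,t).$$
By a partition of unity, every $u\in I^m$ satisfies $u\equiv\sum I(\varphi_l,a_l)$ for finitely many pieces. We set
$$j(u)=\sum\sigma(\varphi_l,a_l).$$
This is the symbol formula of [CDS, §6], with the weight and the phase normalized by $w$ and $G$. Independence of the representation is proved in §6.

The *carrier* of a piece is the compact set $\lambda(\operatorname{supp}a\cap\partial C_\varphi)$. A piece with empty carrier lies in $\dot C^\infty$ and has symbol zero. To *localize* a piece by $\chi\in C^\infty(W)$ is to replace $a$ by $(\lambda^*\chi)a$. This multiplies the symbol by $\chi$ and confines the carrier to $\operatorname{supp}\chi$.

## 5. The Fourier transform

We use stationary phase in the following form [H2, §7.7]. Let $F(\zeta,z)$ be real and smooth, and let $A(\zeta,z)$ be smooth with compact support. Here $\zeta\in\mathbb R^N$, and the parameter $z$ may lie in a manifold with corners. Put $\mathcal J=\int e^{iF/\varepsilon}A\,d\zeta$.

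- If $F(\cdot,z^0)$ has no critical point in $\operatorname{supp}A$, then $\mathcal J$ and all its derivatives are $O(\varepsilon^\infty)$ near $z^0$.
- If the critical points are nondegenerate and form a smooth graph $\zeta(z)$, then $\varepsilon^{-N/2}e^{-iF(\zeta(z),z)/\varepsilon}\mathcal J$ is smooth in $(z,\varepsilon)$ up to $\varepsilon=0$. Its value there is $(2\pi)^{N/2}e^{\frac{i\pi}4\operatorname{sgn}F''}|\det F''|^{-1/2}A$, evaluated at $\zeta(z)$.

For the joint smoothness, the Morse lemma with parameters reduces to $F=\frac12\zeta\cdot Q\zeta$. Plancherel's formula then writes $\varepsilon^{-N/2}\mathcal J$ as a constant times $\int e^{-i\varepsilon\nu\cdot Q^{-1}\nu/2}\hat A(\nu,z)\,d\nu$, which is smooth.

For a half-density $u(x)|dx|^{1/2}$ compactly supported in a chart, define a half-density on $Z$ by
$$Tu=(2\pi)^{-n/2}\int e^{-iP}u\,dy\ \,|dx_0\,d\eta|^{1/2}.$$
This is multiplication by $e^{-iq/\rho}$ followed by the Fourier transform in $y$. Both $T$ and $\chi T^{-1}$, for a cutoff $\chi$ in the chart, preserve $\dot C^\infty$. Note that $h^n|dx_0\,d\eta|$ is a smooth positive density on $Z$.

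**Proposition 5.** *Let $u$ be a finite sum of pieces whose amplitudes are supported over a chart. Let $K$ be the union of their carriers and $\sigma$ the sum of their symbols.*

*(a) $Tu$ is smooth in the interior of $Z$ and vanishes to infinite order at $\partial Z\setminus\Pi(K)$.*

*(b) If $K$ lies in a patch $\Gamma$ of this chart, there is a smooth compactly supported half-density $b$ on $Z'$ with*
$$Tu\equiv e^{iS}(\kappa^*w)^{-1}b,\qquad \sigma=\mathbf m_\Gamma\otimes\kappa_*(b|_{\partial Z'}).$$

*Proof.* By a partition of unity, it suffices to treat one piece supported in a small neighbourhood of a point $c\in\partial C_\varphi$ with $\lambda(c)\in K$. The variable $t$ of Lemma 3 can be carried along as a smooth parameter and integrated at the end. So assume that $\varphi$ is nondegenerate.

*Step 1: reduction to a compact integral.* Suppose first that $r=\rho_Y$ vanishes at $c$. Write $\theta=(\log r,\vartheta)$ and $\varphi-q/\rho=f(\rho,y,r,\vartheta)/(\rho r)$. Then $\mu\circ\lambda=f_y/r$. Since $\lambda(c)$ is not a pole, we may assume $1/L\le|f_y|\le L$ for some constant $L$. The phase in $Tu$ is
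$$\varphi-P=(f/r-y\cdot\mu)/\rho .$$

Put $R=r|\mu|$. Where $R\notin[1/(2L),2L]$, the $y$-gradient of this phase has size comparable to $(r^{-1}+|\mu|)/\rho$. Its higher $y$-derivatives are bounded by multiples of the same quantity. Each integration by parts in $y$ therefore gains the reciprocal of that quantity. So, with an error in $\dot C^\infty(Z)$, we may insert a cutoff in $R$ that equals $1$ on this interval and has compact support in $(0,\infty)$.

Substitute $r=R/|\mu|$ and take $h=\rho/|\mu|$. What remains is an integral over a compact set of $\zeta=(y,\log R,\vartheta)$, with phase $F/h$, where
$$F=R^{-1}f\big(\rho,y,R/|\mu|,\vartheta\big)-y\cdot\mu/|\mu| .$$
The function $F$ is smooth in $(\zeta,z)$ up to the faces and corner of $Z$. The amplitude is $w^{-1}h^{-s/2}$ times a smooth function of $(\zeta,z)$.

If $\rho_Y(c)>0$, write $\varphi-q/\rho=f/\rho$. The same integration by parts disposes of large $|\mu|$. For bounded $\mu$ the integral already has the form above, with $\zeta=(y,\theta)$, $h=\rho$ and $F=f-y\cdot\mu$.

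*Step 2: stationary phase.* The critical points of $F(\cdot,z)$ correspond exactly to the points of $C_\varphi$ that $\Pi\lambda$ maps to $z$. This includes $z\in\partial Z$: in the first case, the equation $F_y=0$ says that $R=|f_y|$ and $f_y/|f_y|=\mu/|\mu|$. Part (a) follows.

In case (b), Lemma 4 shows that the critical points form a graph and that $F''=hH$ is invertible. Apply stationary phase with $N=n+s$, and then set $\varepsilon=h(z)$. A smooth function of $(z,\varepsilon)$ becomes a smooth function of $z$, equal modulo $hC^\infty$ to its value at $\varepsilon=0$. Hence
$$Tu\equiv e^{i(\varphi-P)}\Big((2\pi)^{s/2}e^{\frac{i\pi}4\operatorname{sgn}hH}\,a\,|\det H|^{-1/2}|dx_0\,d\eta|^{1/2}+hw^{-1}b'\Big),$$
where $b'$ is a smooth half-density and the other terms are evaluated at the critical point.

*Step 3: the leading term.* The matrix $H$ is the Jacobian of $(\eta\circ\lambda,\partial_\theta\varphi)$ with respect to $(y,\theta)$. Thus
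$$|\det H|^{-1}|dx_0\,d\eta|=d_\varphi .$$
The section $\tilde\kappa=\lambda\circ(\Pi\lambda|_{C_\varphi})^{-1}$ has the same boundary values as $\kappa$. So $\tilde\kappa^*w/\kappa^*w=1$ on the boundary, and Lemma 2 gives
$$\varphi-P=(\varphi-\lambda^*G)+\tilde\kappa^*(G-P)\in(\varphi-\lambda^*G)+S+hC^\infty .$$
Since $\varphi-\lambda^*G$ is smooth, comparison with (7) proves (b). ∎

## 6. Proof of the theorem

**The map $j$ is well defined.** Suppose a finite sum of pieces $u$ lies in $\dot C^\infty$, and let $\sigma$ be the sum of their symbols. We show that $\sigma(p)=0$ for each $p\in\Lambda$.

Take the chart of Lemma 1, with $\Sigma=\{p_1,\dots,p_J\}$ and $p_1=p$. Put $z^0=\Pi(p)$, and choose disjoint patches $\Gamma_l\ni p_l$. Multiply $u$ by a cutoff equal to $1$ near $o$. Since $\Lambda$ is compact and $\Pi$ is injective on each $\Gamma_l$, we can make its support so small that the $p_l$ are the only points of $\Lambda$ over it with image $z^0$.

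Choose $\chi_l\in C^\infty(W)$ equal to $1$ near $p_l$, with $\Lambda\cap\operatorname{supp}\chi_l\subset\Gamma_l$. Localize the pieces by $\chi_1,\dots,\chi_J$ and $1-\sum\chi_l$. By Proposition 5, the sum
$$\sum_l e^{iS_l}(\kappa_l^*w)^{-1}b_l$$
vanishes to infinite order at the boundary near $z^0$, and it suffices to show that $b_1(z^0)=0$. If $J=1$, this is immediate.

Otherwise $z^0=(0,\mu^0)$ with $\mu^0$ finite, and the $p_l$ have distinct $\tau$-coordinates $\tau_l$. Since $y(p_l)=0$, equation (5) and (E) show that $S_l+\tau_l/\rho$ is smooth on the ray $\mu=\mu^0$. Therefore
$$\sum_l c_l\,e^{-i\tau_l/\rho}\to0\quad\text{as }\rho\to0,$$
where each $c_l$ is $b_l(z^0)$ times a nonzero factor. Multiply by $e^{i\tau_1/\rho}$, average over $1/\rho\in[L,2L]$, and let $L\to\infty$. This gives $c_1=0$. So $j$ is well defined, and it is linear by construction.

**Surjectivity.** By a partition of unity, it suffices to obtain each section compactly supported in a patch $\Gamma$. Take $\varphi=\varphi_\Gamma$ in (7). The symbol is the restriction of the smooth function $wh^{n/2}a$ to $\partial C_\varphi\cong\Gamma$, times a nowhere vanishing smooth section. By (B), that restriction can be prescribed freely.

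**The kernel.** Amplitudes for $I^{m-1}$ carry an extra factor $h$, so $j$ vanishes on $I^{m-1}$.

Conversely, let $j(u)=0$. Choose finitely many $\chi_l\in C^\infty(W)$ with sum $1$ near $\Lambda$. Take each supported over a chart, with $\Lambda\cap\operatorname{supp}\chi_l$ inside a patch of that chart. Localizing the pieces of $u$ gives $u\equiv\sum u_l$, where $u_l$ has symbol $\chi_l\,j(u)=0$.

By Proposition 5(b), $Tu_l\equiv e^{iS}(\kappa^*w)^{-1}b$ with $b=0$ on the boundary. By (B),
$$b=b_0\,|dx_0\,d\eta|^{1/2},\qquad b_0\in h^{1+n/2}C_c^\infty(Z').$$
Let $\chi$ be a cutoff in the chart, equal to $1$ near $\operatorname{supp}u_l$. Fourier inversion gives
$$u_l\equiv(2\pi)^{-n/2}\int e^{i\varphi_\Gamma}\,\chi\,(\kappa^*w)^{-1}b_0\,d\eta\ |dx|^{1/2}.$$
Now $|d\eta|$ is $h^{-n}$ times a smooth density on $Y=\overline{\mathbb R^n}$. So the amplitude lies in $h\cdot w^{-1}h^{-n/2}C_c^\infty$. By (2), with $s=n$ and $k=0$, each $u_l$ lies in $I^{m-1}$. Hence so does $u$. ∎

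**Remark on the normalization.** Changing the defining functions or $G$ multiplies $j$ by a fixed nowhere vanishing smooth function on $\Lambda$. For a change of $G$, this function is locally $e^{i(S-S')}$, which is smooth by (5) and (E).

Some such choice is unavoidable. On $X=\overline{\mathbb R}$, a translation acts trivially on $\Lambda=\{x=\pm\infty,\ \xi=1\}$ and on $M_\Lambda\otimes\Omega^{1/2}$, but it multiplies $e^{ix}$ by a constant phase. Hassell and Vasy [HV, §3] record this in an additional line bundle $E$, while [CDS] passes to principal parts of phase functions. Here $G$ makes the choice once, on both faces and the corner.
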